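\documentclass[aps,prd,twocolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,booktabs}
\newcommand{\sgrA}{Sgr\,A$^\star$}
\newcommand{\Ms}{M_\odot}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}

\begin{document}
\title{On the number of primordial black holes orbiting \sgrA\ that LISA can resolve in the presence of timing noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Primordial black holes (PBHs) bound to \sgrA\ are possible sources for LISA. For $4\times10^3\,\Ms$ of solar-mass PBHs within $10^{-3}$\,pc, existing forecasts give a chance of resolving one of $\simeq10\%$ on circular orbits and $\simeq60\%$ on eccentric ones. Both treat the sources as phase coherent. In this work we compute the relaxation rate from the population itself, and account for the fact that the encounters which drive PBHs to small pericenters also randomize the arrival times of their bursts. We prove a closed-form bound on the loss of detection evidence caused by this noise, which holds for non-Gaussian kicks. We combine it with a lower bound on the steady-state distribution that includes the loss cone and gravitational wave decay. Within the orbit-averaged, leading-order description of a Bahcall-Wolf cusp with the above mass, LISA resolves on average at least $6.2$ solar-mass PBHs in 10 years, a detection probability above $99.7\%$. On average, at least three of them are detectable in every single burst. The bound becomes $9.9$ for $0.1\,\Ms$ PBHs and $1.7$ for $10\,\Ms$ PBHs. With the current astrometric limit, which allows about 60 times less mass, it is $0.08$ for solar-mass PBHs. The timing noise of a bright source also gives access to the unresolved population.
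\end{abstract}
\maketitle

\section{Introduction}

Black holes formed in the early Universe \cite{zn,hawking} could account for part of the dark matter \cite{carr}. Those that collect around \sgrA\ would emit gravitational waves (GWs) in the band of LISA, from a distance small enough for even sub-solar masses to be detected \cite{kuhnel,wang}.

Ref.~\cite{b22} tied such a population to the diffuse mass allowed by stellar orbits, taken to be $4\times10^3\,\Ms$ within $\simeq10^{-3}$\,pc. For $1\,\Ms$ primordial black holes (PBHs) on circular orbits, it found on average $0.11$ sources resolved by LISA in 10 years for a spiked profile, and $0.01$ for a Bahcall-Wolf cusp. Its unresolved background was undetectable. Ref.~\cite{b24} added a thermal eccentricity distribution, which raised the probability of a detection for the spiked profile to $60\%$. The limit on the diffuse mass has since dropped to $\simeq1200\,\Ms$ within the orbit of the star S2 \cite{gravity}, and it has been used to bound the inspiral and burst rates of stellar black holes \cite{caputo}. Related forecasts exist for single bursts \cite{berry}, for brown dwarfs \cite{xmri} and for relaxed cusps of remnants \cite{rom}.

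The PBH forecasts add the signal coherently over the whole mission. Neighboring bodies, however, perturb the orbit of an inspiral \cite{butterfly}. Numerical integrations have recently shown that a granular cusp spoils the phase connection of a pulsar \cite{hu} and of an eccentric inspiral \cite{granular}, and the latter work concludes that analyses will have to allow for jumps in the period. Methods to combine bursts with uncertain arrival times have been proposed for ground-based detectors \cite{tai,cheese}. We are not aware of a count of Galactic center sources that includes this effect.

In the present paper we derive such a count, in the form of a lower bound, with the supply of sources and their timing noise computed from the same population. In Section~II we bound the number of PBHs on eccentric orbits. In Section~III we compute their signal and its timing noise, and prove an inequality that limits the resulting loss of detectability. In Section~IV we obtain the number of resolved events and discuss the unresolved population. Section~V contains our conclusions. All numbers follow from the formulae given in the text; no simulation is used.

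\section{Density distribution of PBHs around \sgrA}

As in \cite{b22,b24}, we let PBHs of a single mass $m$ make up the diffuse mass. We adopt $M=4.3\times10^6\,\Ms$ and $d=8.28$\,kpc for \sgrA, an observing time $T=10$\,yr, and $\ln\Lambda=\ln(M/m)$. Unless units are shown, $G=c=M=1$, so that lengths are in units of $2.058\times10^{-7}$\,pc and times in units of $21.18$\,s. We write $q=m/M$.

An orbit with semimajor axis $a$ has binding energy $\E=1/2a$ and period $P=2\pi a^{3/2}$. We label its angular momentum $J$ by $p=J^2/2$, which is the pericenter distance when the eccentricity $e$ is close to 1. We work at leading order in $p/a$ and in the post-Newtonian expansion, and count only orbits with $p\le a/10$, i.e., $e>0.89$. Orbits with $p<p_{\rm lc}=8$ are captured.

\subsection{Relaxation}

The scatterers form an isotropic Bahcall-Wolf cusp \cite{bw}, with phase-space density $f(\E')=f_a\,(\E'/\E)^{1/4}$, where $f_a$ is the value at the orbit considered. The number of PBHs with semimajor axis below $a$ is
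\begin{equation}
N(a)=\frac{16\pi^3}{5}f_a\,a^{3/2}=N_T\Big(\frac{a}{a_T}\Big)^{5/4},
\end{equation}
where $a_T=1.778\times10^4$ is the semimajor axis at which $P=T$. The number within radius $r$ is $2^{11/4}\pi^{-1}B(\frac54,\frac32)N(r)=1.069\,N(r)$, with $B$ the beta function. We set $M_T=mN_T$ and consider two normalizations:
\begin{itemize}
\item Model A has $4000\,\Ms$ within $a_0=10^{-3}$\,pc, so that $M_T=1.894\times10^4\,\Ms$. This is the budget of \cite{b22,b24}.
\item Model B has $1200\,\Ms$ within $a_0=10^{-2}$\,pc, so that $M_T=319.4\,\Ms$. This complies with the $1\sigma$ limit of \cite{gravity}.
\end{itemize}

The velocity diffusion coefficients at radius $r$ are \cite{bt}
\begin{align}
\langle\Delta v_\parallel^2\rangle&=C\,(I_0+I_{3/2}),\label{eq:dpar}\\
\langle\Delta v_\perp^2\rangle&=C\,(2I_0+3I_{1/2}-I_{3/2}),
\end{align}
where $C=(32\pi^2/3)\,q^2\ln\Lambda$, $I_0=\int_0^\E f\,d\E'=\frac45\E f_a$, and, for $\nu>0$,
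\begin{equation}
I_\nu=\int_\E^{1/r}\Big(\frac{1/r-\E'}{1/r-\E}\Big)^{\nu}f(\E')\,d\E'.
\end{equation}
The variable $R=2p/a$ diffuses according to the operator $\D\,\partial_R R\,\partial_R$, where $\D$ is the average of $r^2\langle\Delta v_\perp^2\rangle/a$ over a radial orbit \cite{ck}. With $u=r/2a$, the time weight on such an orbit is $(2/\pi)\sqrt{u/(1-u)}\,du$, and $\langle u^2\rangle=5/8$. This gives $\D=2Cf_a(1+H)$, where
\begin{align}
H&=\frac2\pi\int_0^1\!du\,u^{5/4}(1-u)^{1/2}\notag\\
&\quad\times\int_0^1\!dy\,(3y^{1/2}-y^{3/2})\,[1-(1-u)y]^{1/4}.
\end{align}
Expanding the square bracket in a binomial series, we find $H=0.2312\,(1-0.0571-0.0078-0.0021-\dots)=0.215$. Hence
\begin{equation}
\D=2.58\,q^2N(a)\ln\Lambda\;a^{-3/2}.\label{eq:D}
\end{equation}
For $m=1\,\Ms$, the time $1/\D$ at $a_0$ is $3\times10^7$\,yr in model A and $3\times10^9$\,yr in model B. Both are shorter than the age of the Galaxy, which is why we use the relaxed profile and not a spike.

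\subsection{Steady state}

GW emission shrinks an eccentric orbit at fixed $p$, at the rate $\dot a=-\kappa\,a^{1/2}p^{-7/2}$ with $\kappa=85q/(12\sqrt2)$ \cite{peters}. The number of PBHs $n(a,p)\,da\,dp$ then obeys the standard equation \cite{ha,kaur}
\begin{equation}
\frac{\D a}{2}\,\partial_p(p\,\partial_p n)+\kappa\,p^{-7/2}\,\partial_a(a^{1/2}n)=0.\label{eq:FP}
\end{equation}
The loss cone is empty, so $n(a,p_{\rm lc})=0$. At large $p$ the flux is that of the Cohn-Kulsrud profile $A(a)\ln(p/p_{\rm lc})$ \cite{ck}, that is, $p\,\partial_pn\to A(a)$, and we impose this profile at $a=a_0$. Requiring its integral up to $p=a/2$ to equal $dN/da$ gives
\begin{equation}
A(a)=\frac{5N(a)}{2a^2L},\qquad L=\ln\frac{a}{2p_{\rm lc}}-1.
\end{equation}
We freeze $L$ at its value at $a_0$, which is $4.72$ in model A and $7.02$ in model B. This can only reduce the supply at $a<a_0$.

Without the loss cone, Eq.~(\ref{eq:FP}) has the self-similar solution studied numerically in \cite{kaur}. We write it as $n_*=A(a)g(z)$, with
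\begin{equation}
z=\frac{2\kappa}{5\D a^{3/2}p^{5/2}}=\frac{0.777}{qN(a)\ln\Lambda\;p^{5/2}}.
\end{equation}
Substitution gives Kummer's equation, $zg''+(1-z)g'-g/5=0$. The solution that decays at large $z$ and carries the required flux is
\begin{equation}
g(z)=\frac25\int_0^\infty e^{-y}y^{-4/5}(y+z)^{-1/5}dy.
\end{equation}
With $z=x^{-5/2}/5$, its limits are $\ln x+2.30$ and $2.53\,x^{1/2}$, in agreement with the coefficients of \cite{kaur}. Its logarithmic slope is
\begin{equation}
p\,\partial_pg=\int_0^\infty\! e^{-y}\Big(\frac{y}{y+z}\Big)^{1/5}dy\ge\frac{\Gamma(6/5)}{(6/5+z)^{1/5}}.\label{eq:slope}
\end{equation}
The inequality is Jensen's, applied to the convex function $(y+z)^{-1/5}$ with the weight $e^{-y}y^{1/5}$, whose mean is $6/5$. The slope never exceeds 1, and it tends to 1 as $p\to\infty$.

We restore the loss cone by comparison. For $U=a^{1/2}n$, Eq.~(\ref{eq:FP}) is a diffusion equation in $p$, in which $-a$ plays the role of time. Let $U_*=a^{1/2}n_*$. At fixed $p$,
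\[
U_*\propto z^{1/5}g(z)\propto\int_0^\infty e^{-y}y^{-4/5}(1+y/z)^{-1/5}dy,
\]
which increases with $z$ and therefore decreases with $a$. It follows that $U_*(a,p)-U_*(a,p_{\rm lc})$ is a subsolution. It vanishes at $p_{\rm lc}$ and has the correct flux at large $p$. It also lies below $U$ at $a=a_0$, because the slope (\ref{eq:slope}) is at most 1. By the maximum principle it lies below $U$ everywhere. Integrating Eq.~(\ref{eq:slope}) from $p_{\rm lc}$, where $z$ is largest, we obtain
\begin{equation}
n(a,p)\ge\frac{\Gamma(6/5)\,A(a)\ln(p/p_{\rm lc})}{\big[6/5+z_T(a/a_T)^{-5/4}\big]^{1/5}},\label{eq:nlow}
\end{equation}
with $z_T=z(a_T,p_{\rm lc})=1.845\times10^4\,\Ms/(M_T\ln\Lambda)$. The same bound holds if the cusp is continued to $a=\infty$, where $U\to0$.

\section{Gravitational wave signals}

A PBH with $p\ll a$ emits one short burst at each pericenter passage. In this section we first consider a single burst, then the intervals between bursts, and finally the whole train.

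\subsection{Single bursts}

We adopt the sky-averaged noise
\begin{equation}
S_n(f)=S_6f^{-6}+S_4f^{-4},
\end{equation}
with $S_6=2\times10^{-57}\,{\rm Hz}^5$ and $S_4=8.2\times10^{-50}\,{\rm Hz}^3$. These values are chosen so that $S_n$ lies above the LISA curve of \cite{rcl}, including the four-year Galactic foreground, below $4$\,mHz. Our sources emit a negligible fraction of their energy at higher frequencies. The orientation-averaged signal-to-noise ratio (SNR) $\rho_1$ of one burst, and the squared norm $F$ of its time derivative, are given by
\begin{equation}
\begin{pmatrix}\rho_1^2\\F\end{pmatrix}=\frac{2G}{\pi^2c^3d^2}\int_0^\infty\begin{pmatrix}1\\ \omega^2\end{pmatrix}\frac{dE/df}{f^2S_n}\,df,\label{eq:snr}
\end{equation}
where $\omega=2\pi f$.

We need only three moments of the spectrum,
\[
\int\omega^{2j}\,dE=\mu_j\,q^2p^{-7/2-3j},\qquad j=0,1,2.
\]
By the quadrupole formula and Parseval's theorem, each is $1/5$ of the time integral of the squared $(3+j)$-th derivative of the trace-free quadrupole moment. Let $\theta$ be half the true anomaly and $\chi=\cos\theta$. On the parabola with $p=1$, the position in the orbital plane is $\zeta=e^{2i\theta}/\chi^2$, and $dt=\sqrt2\,d\theta/\chi^4$. For unit mass, the squared $l$-th derivative is $\frac12|\partial_t^l\zeta^2|^2+\frac16(\partial_t^l|\zeta|^2)^2$. Differentiating, we find
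\begin{equation}
\mu_j=\frac{\sqrt2}{5\cdot2^{3+j}}\int_{-\pi/2}^{\pi/2}\Pi_j\,d\theta,
\end{equation}
\begin{align*}
\Pi_0&=\tfrac{128}{3}\chi^6\,(1+11\chi^2),\\
\Pi_1&=\tfrac{128}{3}\chi^{12}\,(25+360\chi^2-216\chi^4),\\
\Pi_2&=\tfrac{25600}{3}\chi^{18}\,(8+136\chi^2-210\chi^4+90\chi^6).
\end{align*}
The integrals give the known value $\mu_0=85\pi/(12\sqrt2)$, together with $\mu_1/\mu_0=5.817$ and $\mu_2/\mu_1=11.99$.

The Cauchy-Schwarz inequality gives
\[
\int\frac{dE}{f^2S_n}\ge\frac{\big(\int f^2dE\big)^2}{\int(S_6+S_4f^2)\,dE}.
\]
For $F$ we use $S_n\ge S_4f^{-4}$. With $\hat m=m/\Ms$, Eq.~(\ref{eq:snr}) then yields
\begin{align}
\rho_1^2&\ge\varrho^2(p)\equiv\frac{2.01\times10^{10}\,\hat m^2\,p^{-13/2}}{1+p^3/(1.346\times10^4)},\label{eq:rho1}\\
F&\le2.42\times10^{11}\,\hat m^2\,p^{-19/2}.\label{eq:F}
\end{align}

\subsection{Timing noise}

Each encounter changes $\E$ by a fraction $\delta$, and hence the period by $\frac32P\delta$ in magnitude. As in kinetic theory, we treat encounters as independent. From Eq.~(\ref{eq:dpar}), the variance of $\delta$ accumulated in one orbit is
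\[
\sigma_\delta^2=C\E^{-2}\oint v^2(I_0+I_{3/2})\,dt.
\]
The first term follows from $\oint v^2dt=P/a$. For the second, the monotonicity of $f$ gives $I_{3/2}\le\frac15v^2f_a(2a/r)^{1/4}$. Using $v^2\le2/r$ and the true anomaly $\varphi$, we also have
\[
\oint\frac{v^4dt}{r^{1/4}}\le\frac{4}{(2p)^{3/4}}\oint(1+e\cos\varphi)^{1/4}d\varphi\le\frac{8\pi}{(2p)^{3/4}},
\]
where the last step uses concavity. Therefore
\begin{align}
\sigma_\delta^2&\le\frac{32}{3}\,q^2N(a)\ln\Lambda\,\big[1+\sqrt2\,(a/p)^{3/4}\big]\notag\\
&\le17\,q^2N(a)\ln\Lambda\;(a/p)^{3/4}\label{eq:sig}
\end{align}
for $a\ge10p$. Any depletion of the scatterers near \sgrA\ lowers $\sigma_\delta$. Encounters also shift the mean anomaly directly, and change $p$ and the orientation of the orbit. The effect of these on the phase is smaller by powers of $p/a$ or $1/a$, and we neglect it.

Consider $k$ consecutive bursts. The first two fix the epoch and period of a deterministic ephemeris, which includes the mean orbital decay. Let $\tau=(\tau_3,\dots,\tau_k)$ be the offsets of the other bursts from this ephemeris, and set $\tau_1=\tau_2=0$. The second differences of the offsets form a vector $\xi=K\tau$, where $K$ is the lower-triangular Toeplitz matrix with entries $1,-2,1$.

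A kick that occurs a fraction $\lambda$ of a period before a passage contributes fractions $\lambda$ and $1-\lambda$ of the period change to two consecutive components of $\xi$. For any real $x_j$ we have $[\lambda x_j+(1-\lambda)x_{j+1}]^2\le\lambda x_j^2+(1-\lambda)x_{j+1}^2$. Summing over independent kicks thus gives
\begin{equation}
{\rm Cov}(\xi)\le s^2\,\mathbf{1},\qquad s=\tfrac32P\sigma_\delta.\label{eq:cov}
\end{equation}

\subsection{Detection of a burst train}

The bursts are much shorter than $P$, so we treat them as lying in independent stretches of stationary Gaussian noise. Let $h_\tau$ be the signal with offsets $\tau$, whose coherent SNR is $\rho=\sqrt k\,\rho_1$. For data $y$, the optimal statistic is the likelihood ratio averaged over the offsets,
\begin{equation}
\mathcal L(y)=\big\langle\exp\big[(y|h_\tau)-\rho^2/2\big]\big\rangle_\tau,
\end{equation}
where $(\cdot|\cdot)$ is the noise-weighted inner product. In pure noise $\mathcal L$ has unit mean, so the threshold $\ln\mathcal L>x$ has a false-alarm probability of at most $e^{-x}$.

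We define the effective SNR by $\rho_{\rm eff}^2=2\langle\ln\mathcal L\rangle$, with the average taken when the signal is present. Without timing noise $\rho_{\rm eff}=\rho$. We call a source resolved if $\rho_{\rm eff}\ge8$, which extends the criterion of \cite{b24}. As in that criterion, the threshold is meant to cover the search over the deterministic parameters.

We now show that, for $k\ge2$ and \emph{any} distribution of offsets satisfying Eq.~(\ref{eq:cov}),
\begin{equation}
\rho_{\rm eff}^2\ge k\rho_1^2-(k-2)\,Y(\eta),\qquad\eta=Fs^2,\label{eq:main}
\end{equation}
where
\begin{equation}
Y(\eta)=2\,{\rm arcosh}\,\frac{\sqrt\eta+\sqrt{\eta+16}}{4}.\label{eq:Y}
\end{equation}
The freedom in the distribution matters, because gravitational kicks have heavy tails.

First, the relative entropy of the data at fixed $\tau$ with respect to pure noise is $\rho^2/2$. Averaging over $\tau$ and using the chain rule gives
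\begin{equation}
\rho_{\rm eff}^2=\rho^2-2I,\label{eq:chain}
\end{equation}
where $I$ is the mutual information between $\tau$ and $y$.

Second, let $X=\sqrt F\,\tau$. Since $|e^{i\omega t}-e^{i\omega t'}|\le\omega|t-t'|$, we have $\|h_\tau-h_{\tau'}\|\le|X-X'|$ for all offsets, however large. The waveform is thus a contraction of $X$. A contraction cannot increase the information passed through a Gaussian channel; this is the entropic Kneser-Poulsen theorem of \cite{al}.

Our map takes values in a function space, so we give a short proof for this case. Suppose that both $\sqrt\beta\,h_\tau$ and $\sqrt{1-\beta}\,X$ are observed in independent unit noise, and let $I(\beta)$ be the information obtained on $\tau$. The derivative of the mutual information with respect to the signal power in a Gaussian channel is half the minimum mean-square error on that signal \cite{gsv}. This error is half the mean squared distance between two independent posterior samples. Hence
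\[
\frac{dI}{d\beta}=\frac14\big\langle\|h_\tau-h_{\tau'}\|^2-|X-X'|^2\big\rangle\le0,
\]
and $I=I(1)\le I(0)$. The quantity $I(0)$ is the information in $X$ plus unit noise, and at fixed covariance it is largest for Gaussian $X$. Using Eq.~(\ref{eq:cov}) and $\det K=1$, we get
\begin{equation}
2I\le\ln\det\big[\mathbf 1+{\rm Cov}(X)\big]\le\ln\det(KK^{\rm T}+\eta\mathbf 1).\label{eq:det}
\end{equation}

Third, we bound the determinant. By the Fej\'er-Riesz theorem there is a real quadratic polynomial $b(w)$, with no zeros in $|w|\le1$, such that $|b|^2=|1-w|^4+\eta$ on $|w|=1$. By the Cauchy-Schwarz inequality on the unit circle, the map
\[
(g_1,g_2)\mapsto\big[(1-w)^2g_1+\sqrt\eta\,g_2\big]/b
\]
does not increase the $\ell^2$ norm of the Taylor coefficients. Neither does its restriction to the first $k-2$ coefficients. This restriction is the block matrix $(K_b^{-1}K,\ \sqrt\eta\,K_b^{-1})$, where $K_b$ is the lower-triangular Toeplitz matrix of $b$. It follows that $KK^{\rm T}+\eta\mathbf 1\le K_bK_b^{\rm T}$, and the right-hand side has determinant $b(0)^{2(k-2)}$.

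Since $\ln|b|$ is harmonic in the unit disc,
\[
\ln b(0)^2=\int_0^{2\pi}\frac{d\phi}{\pi}\,\ln\big|2-2\cos\phi+i\sqrt\eta\big|=2\,{\rm Re}\,\alpha,
\]
where $2\cosh\alpha=2+i\sqrt\eta$ and ${\rm Re}\,\alpha>0$. Separating real and imaginary parts shows that $Y=2\,{\rm Re}\,\alpha$ obeys
\begin{equation}
\sqrt\eta=2\sinh(Y/2)\tanh(Y/2),\label{eq:Yimp}
\end{equation}
whose solution is Eq.~(\ref{eq:Y}). Together with Eqs.~(\ref{eq:chain}) and (\ref{eq:det}), this proves Eq.~(\ref{eq:main}).

For $\eta\ll1$ the cost per burst is $Y\simeq\sqrt2\,\eta^{1/4}$, and for $\eta\gg1$ it is $Y\simeq\ln\eta$. Even a complete loss of phase connection therefore costs only a logarithm per burst.

\section{Results}

\subsection{Resolved events}

We divide the orbits into shells $k\le T/P<2k$, with $k=1,2,4,\dots,256$. A PBH in shell $k$ makes at least $k$ pericenter passages during the mission, and we use only $k$ of them. In this shell $P\le T/k$ and $a\le a_Tk^{-2/3}$. Equations (\ref{eq:F}), (\ref{eq:sig}) and (\ref{eq:cov}) then give
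\begin{equation}
\eta\le\eta_k(p)\equiv1.72\times10^{17}\,\frac{\hat m^3\,(M_T/\Ms)\ln\Lambda}{p^{41/4}\,k^{10/3}}.
\end{equation}
We choose $p_k\le a_T(2k)^{-2/3}/10$ such that
\begin{equation}
k\,\varrho^2(p_k)-\max(k-2,0)\;Y\big(\eta_k(p_k)\big)\ge64.\label{eq:pk}
\end{equation}

Every PBH in the shell with $p\le p_k$ is then resolved. Indeed, as $p$ decreases, the first term of Eq.~(\ref{eq:pk}) grows at least as fast as $p^{-13/2}$. By Eq.~(\ref{eq:Yimp}), $Y/\sqrt\eta$ is a decreasing function of $\eta$, so the second term grows at most as fast as $p^{-41/8}$.

It remains to integrate Eq.~(\ref{eq:nlow}) over $p\le p_k$ and over the shell. We evaluate its denominator at the inner edge of the shell, where it is largest. The numerical prefactor is $10\,\Gamma(6/5)(1-2^{-1/6})=1.002$, which we replace by 1. The mean number of resolved PBHs therefore satisfies
\begin{equation}
\begin{split}
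N_{\rm res}&\ge\sum_kN_k,\\
N_k&=\frac{N_T}{L\,a_T}\,\frac{W(p_k)}{k^{1/6}\big[6/5+z_T(2k)^{5/6}\big]^{1/5}},
\end{split}\label{eq:Nres}
\end{equation}
with $W(p)=p\ln(p/8)-p+8$. This is our main result.

In model A we keep only the shells with $k\ge8$, which lie within $10^{-3}$\,pc. In model B there are also orbits with $a_T<a<a_0$, which pass pericenter during the mission with probability $T/P$. These add
\[
N_0=2\Gamma(\tfrac65)\Big[1-\Big(\frac{a_T}{a_0}\Big)^{5/4}\Big]\frac{N_T\,W(p_1)}{La_T\,(6/5+z_T)^{1/5}}.
\]

Table~\ref{tab:shells} lists admissible values of $p_k$ and the resulting $N_k$. As an example, take model A with $m=1\,\Ms$, $k=32$ and $p_k=24.3$. Then $k\varrho^2=307$, $\eta_k=3.0\times10^3$ and $Y=8.01$, so that $\rho_{\rm eff}^2>66$. With $W=10.70$, $z_T=0.0638$ and $N_T/La_T=0.2256$, we find $N_k=1.07$.

\begin{table}[t]
\caption{Values of $p_k$ satisfying Eq.~(\ref{eq:pk}), and shell contributions $N_k$, rounded down. An asterisk marks entries set by the cut $p\le a/10$.}
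\label{tab:shells}
\begin{ruledtabular}
\begin{tabular}{rcccccccc}
&\multicolumn{2}{c}{A, $0.1\,\Ms$}&\multicolumn{2}{c}{A, $1\,\Ms$}&\multicolumn{2}{c}{A, $10\,\Ms$}&\multicolumn{2}{c}{B, $1\,\Ms$}\\
$k$&$p_k$&$N_k$&$p_k$&$N_k$&$p_k$&$N_k$&$p_k$&$10^3N_k$\\
\hline
0&&&&&&&19.0&13.2\\
1&&&&&&&19.0&9.1\\
2&&&&&&&20.8&9.6\\
4&&&&&&&21.8&8.7\\
8&11.9&1.17&22.4&1.22&38.4&0.41&22.9&7.9\\
16&12.4&1.25&23.2&1.13&39.6&0.37&24.3&7.3\\
32&13.1&1.38&24.3&1.07&40.9&0.33&26.2&7.0\\
64&14.1&1.58&25.7&1.01&42.6&0.29&28.7&6.9\\
128&15.9&2.06&28.0&1.00&44.1$^*$&0.25&31.4&6.7\\
256&17.9&2.49&27.7$^*$&0.79&27.7$^*$&0.07&27.7$^*$&4.0\\
\hline
Sum&&9.9&&6.2&&1.7&&80
\end{tabular}
\end{ruledtabular}
\end{table}

For solar-mass PBHs in model A we obtain $N_{\rm res}\ge6.2$. With Poisson statistics, the probability of at least one detection exceeds $99.7\%$. The bound is about 600 times the mean found in \cite{b22} for the same profile. It is also about seven times the mean of $\simeq0.9$ implied by the $60\%$ of \cite{b24}, which refers to a more concentrated profile and to fully coherent signals.

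Timing noise is significant in this count. In the shells with $8\le k\le128$, Eq.~(\ref{eq:pk}) requires a coherent SNR between 12 and 20, instead of 8. Part of the result, however, needs no stacking of bursts, because $\varrho(p)>8$ for $p\le19$. Setting every $p_k$ equal to 19 in Eq.~(\ref{eq:Nres}) gives at least $3.0$ PBHs whose bursts are all individually detectable. This alone gives a detection probability of $95\%$.

The main reason for the difference from earlier forecasts is the relaxation rate. For the Bahcall-Wolf profile, Table~I of \cite{b22} equates the relaxation and GW times at $9\times10^{-5}$\,pc, where both are $2\times10^9$\,yr. At that distance Eq.~(\ref{eq:D}) gives $1/\D=1.6\times10^7$\,yr for the population being counted. A factor $\simeq8$ of the discrepancy comes from the local formula used in \cite{b22,b24}, which is evaluated with the Keplerian speed in place of the one-dimensional dispersion. We could not trace the remainder. The slower relaxation assumed in those works lets GW emission empty the orbits with $p\lesssim30$, where our sources lie.

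\subsection{Unresolved population}

Equation (\ref{eq:sig}) limits the timing noise from above. We now bound it from below, keeping only the scatterers that are less bound than the source. These give the $I_0$ term of Eq.~(\ref{eq:dpar}), and they are not affected by depletion closer to \sgrA.

An encounter with impact parameter $b$ gives $\delta\propto1/b$, and encounters are distributed as $b\,db$. The kicks are therefore distributed as $|\delta|^{-3}$ \cite{henon}. Matching the first term of Eq.~(\ref{eq:sig}) fixes their number per orbit to $\frac{16}{3}q^2N(a)\,|\delta|^{-3}d\delta$.

For $k=T/P\gg1$, let $\Delta=t_{\rm first}-2t_{\rm middle}+t_{\rm last}$ be formed from three equally spaced passages spanning the mission. A kick at time $t$ changes $\Delta$ by $\frac32\delta\min(t,T-t)$ in magnitude. Since $\int_0^T\min(t,T-t)^2dt=T^3/12$, the jumps $x$ of $\Delta$ form a Poisson process with intensity $\sigma^2|x|^{-3}dx$, where
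\begin{equation}
\sigma=qT\sqrt{k\,N(a)}.\label{eq:sigma}
\end{equation}
This law applies for $qT\ll|x|\ll T$. The lower limit corresponds to impact parameters small compared with the orbit.

Let $x_1$ be in this range. For $|\vartheta|\le1/x_1$, we keep only the jumps larger than $1/|\vartheta|$. The characteristic function of $\Delta$ then has modulus at most
\[
\exp\Big[-2\sigma^2\vartheta^2\!\int_1^\infty\frac{1-\cos u}{u^3}\,du\Big]\le e^{-0.96\,\sigma^2\vartheta^2}.
\]
We now use Esseen's smoothing argument. The indicator of $|x|\le x_1$ lies below
\[
1.09\,\frac{\sin^2(x/2x_1)}{(x/2x_1)^2}=1.09\,x_1\!\int_{-1/x_1}^{1/x_1}\!(1-x_1|\vartheta|)\,e^{i\vartheta x}d\vartheta.
\]
Taking the average, we find that for any deterministic prediction $\Delta_0$,
\begin{equation}
{\rm Prob}\big(|\Delta-\Delta_0|\le x_1\big)\le2x_1/\sigma.\label{eq:anti}
\end{equation}
Further independent perturbations, or measurement errors, leave this inequality intact.

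For $m=1\,\Ms$ and $k=32$ we have $qT=73$\,s, and $\sigma=1.3\times10^4$\,s in model A. The phase of a burst with $p=24$ changes by one radian in about $10^3$\,s. By Eq.~(\ref{eq:anti}), $\Delta$ misses its predicted value by more than this in at least $85\%$ of cases. The assumption of phase coherence thus fails for such sources. In model B, $\sigma=1.8\times10^3$\,s, which is comparable to the burst time scale.

The same effect makes the unresolved PBHs observable. For $p\le19$, the usual matched-filter estimate $F^{-1/2}$ of the error on one arrival time is $\lesssim90$\,s, which gives $\lesssim220$\,s on $\Delta$. If the GW drift is known from the source parameters, we estimate that in model A one such source will usually reveal its perturbers at more than four standard deviations. Since $\sigma^2\propto m^2N$, the timing probes their second mass moment. It does not distinguish PBHs from other compact objects.

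\subsection{Dependence upon PBH mass and diffuse mass}

Table~\ref{tab:comp} compares model A with the earlier forecasts for three masses. The largest change is at $0.1\,\Ms$, where \cite{b24} found a detection probability below $1\%$ and we find at least $9.9$ sources. Lighter PBHs must pass closer to \sgrA\ to be seen, but their larger number more than compensates for this. Their pericenters are $p\lesssim18$, so this entry is the most exposed to relativistic corrections.

\begin{table}[t]
\caption{LISA forecasts for $4\times10^3\,\Ms$ of PBHs and 10 years of data. $\mathcal P$ is the probability of at least one detection, and BW denotes the Bahcall-Wolf profile.}
\label{tab:comp}
\begin{ruledtabular}
\begin{tabular}{cccccc}
&\multicolumn{2}{c}{$N_{\rm res}$ \cite{b22}}&$\mathcal P$ \cite{b24}&\multicolumn{2}{c}{This work (BW)}\\
$m/\Ms$&BW&spike&spike&$N_{\rm res}$&$\mathcal P$\\
\hline
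0.1&0.02&0.26&$<1\%$&$\ge9.9$&$>99.99\%$\\
1&0.01&0.11&$60\%$&$\ge6.2$&$>99.7\%$\\
10&0.008&0.05&$58\%$&$\ge1.7$&$>81\%$
\end{tabular}
\end{ruledtabular}
\end{table}

Model A serves for comparison only. If continued to $10^{-2}$\,pc, it would contain $7\times10^4\,\Ms$, far above the present limit. Model B has 59 times less mass and gives $N_{\rm res}\ge0.08$. A detection probability close to the original $\simeq10\%$ of \cite{b22} thus survives the much tighter constraint. We quote model B only for $1\,\Ms$. Much lighter PBHs would not relax in a Hubble time, and much heavier ones would be too few for a kinetic description of the inner shells.

\section{Discussion and conclusions}

Two-body encounters both deliver PBHs to orbits that LISA can see and disturb their signals. We have computed the two effects from the same population and bounded the number of resolved sources from below, Eq.~(\ref{eq:Nres}). For the mass budget of previous forecasts, the detection probability for solar-mass PBHs rises from $10\%$ or $60\%$ to more than $99.7\%$, although we allow for a loss of coherence that those forecasts omit. Equation (\ref{eq:main}), which controls this loss, does not depend on the nature of the source. It applies equally to brown dwarfs and stellar remnants on eccentric orbits.

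Our numbers are bounds within a stated model. We have used Newtonian orbits, quadrupole emission and orientation-averaged SNRs. We have neglected energy diffusion in Eq.~(\ref{eq:FP}), as in \cite{b24,kaur}, and also resonant relaxation, which relativistic precession suppresses at small pericenters \cite{baror}. Confusion among the PBHs themselves is not included. At $p\simeq20$, post-Newtonian corrections can change the energy of a burst by a factor of order unity, although the steep dependence in Eq.~(\ref{eq:rho1}) limits their effect on $p_k$. Moreover, the ordinary stellar cusp may account for most of the mass allowed by \cite{gravity}, in which case model B is itself optimistic.

On the other hand, we have not counted any source with $e<0.89$, and each inequality above discards some detectable ones. We make no new forecast for the $\mu$Ares concept also considered in \cite{b22,b24}, whose sources are mostly on less eccentric orbits than those treated here.

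In closing, we note that Eq.~(\ref{eq:main}) refers to a search that averages over the random arrival times. A LISA search of the Galactic center should include this freedom, which would also allow it to measure the granularity of the mass around \sgrA.

\end{document}
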